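\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ldiv}{\backslash}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\V}{\mathcal V}

\title{A short proof of the basis theorem for $3$-supernilpotent loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the equational characterization of $3$-supernilpotent loops due to Stanovsk\'y and Vojt\v echovsk\'y. No rewriting of polynomials is needed. The same argument shows that $k$-nilpotent groups are $k$-supernilpotent, and it yields a finite equational basis of $k$-supernilpotent loops for every $k$.
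\end{abstract}

\maketitle

\section{Introduction}

A nilpotent group can be recognized in two ways: by a central series, or by a bound on the arity of its nonconstant absorbing polynomials. Both conditions make sense for more general algebras. The first leads to nilpotence in the sense of commutator theory \cite{FM}, which for loops is Bruck's central nilpotence \cite{Br}. The second leads to the supernilpotence of Aichinger and Mudrinski \cite{AM}.

In groups the two notions agree class by class, by a theorem of Aichinger and Ecker \cite{AE}. In loops, where it was first studied by Semani\v sinov\'a and Stanovsk\'y \cite{SS}, supernilpotence is strictly stronger. A general result of \cite{AMO} describes $k$-supernilpotent loops by infinitely many identities. For $k=3$, Stanovsk\'y and Vojt\v echovsk\'y \cite[Theorem 5.7]{SV} found a finite description: associators are central and multilinear, commutators lie in the nucleus, and commutators of weight $4$ are trivial.

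The necessity of these conditions is easy to see. The proof of sufficiency in \cite{SV}, the only one known to us, brings an arbitrary polynomial into a normal form. Divisions and iterated one-sided inverses are eliminated by a calculus of loop identities (Lemmas 4.1--4.3, 5.4 and 5.5 there). The factors are then sorted by a collection process, which needs a theorem of P.~Hall and a termination argument (Theorem 3.1, Lemmas 3.2 and 5.6). Finally, the sorted product is shown to be trivial if it is absorbing (Proposition 2.1).

We replace all of these steps with one observation: \emph{to prove that a variety of loops is $k$-supernilpotent, one may factor out any central multilinear term in at most $k$ variables} (Proposition \ref{Pr:Reduction}). For $k=3$ we factor out, in turn,
\[
    [x,y,z],\qquad [[x,y],z],\qquad [x,y],\qquad x,
\]
and only the trivial loop remains. The only commutator calculus used is the expansion of $[uv,x]$ and $[u,xy]$ in a group.

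The ingredients of the observation are classical. Substituting $1$ for variables in order to isolate the part of a word that involves all of them is a technique of Higman, see \cite[Chapter 3]{Neu} and \cite[Chapter 14]{FM}. The alternating product in our proof is a finite difference, as in the deviations of Eilenberg and Mac Lane \cite{EM}. Passing to generators by multilinearity is standard for the lower central series of a group, and Mostovoy \cite[Theorem 2]{Mo} used it for the commutator-associator filtration of a loop.

Section \ref{Sc:Loops} fixes the terminology and Section \ref{Sc:Absorbing} proves the observation. Section \ref{Sc:Groups} deduces the theorem of Aichinger and Ecker. Section \ref{Sc:Main} deduces the theorem of Stanovsk\'y and Vojt\v echovsk\'y (Theorem \ref{Th:Main}), and shows at the same time that several of their identities can be dropped. Section \ref{Sc:Higher}, which is not needed for the main theorem, gives a finite basis for every $k$. This settles for all $k$ a problem that was raised in \cite{SV} and solved there for $k\le 3$.

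\section{Preliminaries on loops}\label{Sc:Loops}

Loops are considered in the language $\{\cdot,\ldiv,/,1\}$, and groups are regarded as associative loops. A term or a polynomial \emph{vanishes} on a loop if its only value there is $1$.

\subsection{Commutators and associators}

As in \cite{SV}, we call $\br{x,y}$ a \emph{commutator term} and $\br{x,y,z}$ an \emph{associator term} if
\[
    \br{x,y}=1\ \Leftrightarrow\ xy=yx,\qquad\text{respectively}\qquad \br{x,y,z}=1\ \Leftrightarrow\ x(yz)=(xy)z,
\]
holds in all loops. In particular, these terms take the value $1$ whenever one of the arguments is $1$. The \emph{standard} ones are $[x,y]=(yx)\ldiv(xy)$ and $[x,y,z]=(x(yz))\ldiv((xy)z)$.

\subsection{Central and multilinear terms}

The \emph{center} $Z(Q)$ of a loop $Q$ consists of the elements $z$ such that
\[
    \br{x,z}=\br{z,x,y}=\br{x,z,y}=\br{x,y,z}=1\quad\text{for all }x,y\in Q.
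\]
It does not depend on the choice of the two terms. We use the elementary facts that $Z(Q)$ is an abelian group and that each of its subgroups is a normal subloop of $Q$, see \cite{Br}.

A term is \emph{central} on $Q$ if all its values lie in $Z(Q)$. It is \emph{multilinear} on $Q$ if fixing all arguments but one always results in a mapping $Q\to Q$ that preserves multiplication. Such a mapping preserves $1$ and the divisions as well, so it is an endomorphism.

\section{Absorbing polynomials and central multilinear terms}\label{Sc:Absorbing}

A \emph{polynomial} on a loop $Q$ is a term in which elements of $Q$ may appear as constants. A polynomial $p(x_1,\dots,x_n)$ is \emph{absorbing at $(e_1,\dots,e_n)$ into $e$} if it takes the value $e$ as soon as $x_i=e_i$ for some $i$. For $k\ge 1$, the loop $Q$ is \emph{$k$-supernilpotent} if every such polynomial with $n>k$ is constant.

If $p$ is as above, then $p(x_1e_1,\dots,x_ne_n)/e$ is absorbing at $(1,\dots,1)$ into $1$, and it is constant exactly when $p$ is, because translations are bijective (cf.\ \cite{SS}). From now on, \emph{absorbing} means absorbing at $(1,\dots,1)$ into $1$. Thus $Q$ is $k$-supernilpotent if and only if all absorbing polynomials of arity greater than $k$ vanish on $Q$.

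\begin{proposition}\label{Pr:Reduction}
Let $\V$ be a variety of loops. Let $T$ be a set of terms of arity at most $k$, each of them central and multilinear on every loop in $\V$. If the loops in $\V$ on which all terms of $T$ vanish are $k$-supernilpotent, then all loops in $\V$ are $k$-supernilpotent.
\end{proposition}

\begin{proof}
Let $p$ be an absorbing polynomial of arity $n>k$ on $Q\in\V$, and let $f:Q^n\to Q$ be the function it induces. Let $X\subseteq Q^{Q^n}$ consist of the projections $\pi_1,\dots,\pi_n$ and the constant functions, and let $P$ be the subloop of $Q^{Q^n}$ generated by $X$. Then $P\in\V$, so the values on $P$ of the terms in $T$ generate a subgroup $N$ of $Z(P)$. By assumption, $P/N$ is $k$-supernilpotent.

Regard $p$ as a polynomial on $P$ by reading its constants as constant functions. It is absorbing on $P$, since the operations are pointwise. It therefore induces an absorbing polynomial on $P/N$, which must vanish. In particular,
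\[
    f=p(\pi_1,\dots,\pi_n)\in N.
\]

An endomorphism of $P$ that sends $X$ into a subloop sends all of $P$ into that subloop. Applying this to one argument at a time, we see from multilinearity that $N$ is generated by the functions
\begin{equation}\label{Eq:Generators}
    t(g_1,\dots,g_m),\qquad t\in T,\quad g_1,\dots,g_m\in X.
\end{equation}
Each of these maps $Q^n$ into $Z(Q)$, and each is independent of at least one of the $n$ variables because $m\le k<n$.

Fix $a\in Q^n$. For $S\subseteq\{1,\dots,n\}$, let $a_S$ be the tuple $a$ with the entries in positions from $S$ replaced by $1$. Consider the homomorphism of abelian groups
\[
    \Delta:Z(Q)^{Q^n}\to Z(Q),\qquad \Delta(g)=\prod_{S\subseteq\{1,\dots,n\}} g(a_S)^{(-1)^{|S|}}.
\]
If $g$ is independent of the $i$th variable, then the factors indexed by $S$ and $S\cup\{i\}$ cancel for every $S\not\ni i$, so $\Delta(g)=1$. Hence $\Delta$ is trivial on the generators \eqref{Eq:Generators} of $N$, and $\Delta(f)=1$. But $f(a_S)=1$ for all $S\ne\emptyset$ by absorption, so $\Delta(f)=f(a)$. Thus $f(a)=1$ for every $a\in Q^n$.
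\end{proof}

\section{Nilpotent groups}\label{Sc:Groups}

A group $G$ is \emph{$0$-nilpotent} if it is trivial, and \emph{$j$-nilpotent} if $G/Z(G)$ is $(j-1)$-nilpotent. Given any commutator term, let $\gamma_1=x_1$ and $\gamma_{j+1}=\br{\gamma_j,x_{j+1}}$. Then $\gamma_{j+1}$ vanishes on $G$ if and only if $\gamma_j$ vanishes on $G/Z(G)$. By induction,
\begin{equation}\label{Eq:Nilpotent}
    \text{$G$ is $j$-nilpotent}\quad\Leftrightarrow\quad\text{$\gamma_{j+1}$ vanishes on $G$},
\end{equation}
whichever commutator term was chosen. In the rest of this section we choose the standard one, $[x,y]=x^{-1}y^{-1}xy$. The following lemma is well known.

\begin{lemma}\label{Lm:Gamma}
For $j\ge 1$, the term $\gamma_j$ is central and multilinear on every $j$-nilpotent group $G$.
\end{lemma}

\begin{proof}
This is clear for $j=1$. Let $j>1$ and write $Z(G/Z(G))=H/Z(G)$. By induction, $\gamma_{j-1}$ takes values in $H$ and is multilinear modulo $Z(G)$. The commutators $[u,x]$ with $u\in H$ and $x\in G$ are central. Hence $\gamma_j$ is central, and for all $u,v\in H$ and $x,y\in G$ we have
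\[
    [uv,x]=[u,x]^v[v,x]=[u,x][v,x],\qquad [u,xy]=[u,y][u,x]^y=[u,x][u,y].
\]
Since $[u,x]$ depends on $u$ only modulo $Z(G)$, it follows that $\gamma_j=[\gamma_{j-1},x_j]$ is multilinear.
\end{proof}

\begin{theorem}[\cite{AE}]\label{Th:Groups}
The $k$-supernilpotent groups are precisely the $k$-nilpotent groups.
\end{theorem}

\begin{proof}
The absorbing term $\gamma_{k+1}$ vanishes on a $k$-supernilpotent group, so such a group is $k$-nilpotent. Conversely, we show for $j=0,\dots,k$ that $j$-nilpotent groups are $k$-supernilpotent. The case $j=0$ is trivial. By Lemma \ref{Lm:Gamma} and \eqref{Eq:Nilpotent}, the step from $j-1$ to $j$ is Proposition \ref{Pr:Reduction} for the variety of $j$-nilpotent groups and $T=\{\gamma_j\}$.
\end{proof}

\section{The equational basis for 3-supernilpotent loops}\label{Sc:Main}

\subsection{The identities}

For a commutator term $c=\br{\_,\_}$ and an associator term $a=\br{\_,\_,\_}$, the set $\mathcal I_{c,a}$ of \cite{SV} consists of the identities
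\begin{align}
    1&=\br{x,\br{y,u,v}},\label{Eq:Z1}\\
    1&=\br{x,y,\br{u,v,w}}=\br{x,\br{u,v,w},y}=\br{\br{u,v,w},x,y},\label{Eq:Z2}\\
    1&=\br{x,y,\br{u,v}}=\br{x,\br{u,v},y}=\br{\br{u,v},x,y},\label{Eq:N}\\
    1&=\br{x,\br{y,\br{u,v}}}=\br{x,\br{\br{u,v},y}},\label{Eq:C1}\\
    1&=\br{\br{y,\br{u,v}},x}=\br{\br{\br{u,v},y},x},\label{Eq:C2}\\
    1&=\br{\br{x,y},\br{u,v}},\label{Eq:C3}\\
    \br{xy,u,v}&=\br{x,u,v}\,\br{y,u,v},\label{Eq:M1}\\
    \br{u,xy,v}&=\br{u,x,v}\,\br{u,y,v},\label{Eq:M2}\\
    \br{u,v,xy}&=\br{u,v,x}\,\br{u,v,y}.\label{Eq:M3}
\end{align}
Let $\mathcal J_{c,a}\subseteq\mathcal I_{c,a}$ consist of \eqref{Eq:Z1}--\eqref{Eq:Z2}, which make $a$ central, of \eqref{Eq:M1}--\eqref{Eq:M3}, which make $a$ multilinear, and of the single identity $\br{\br{\br{u,v},y},x}=1$ from \eqref{Eq:C2}.

\subsection{The main theorem}

The equivalence of (i)--(iii) below is \cite[Theorem 5.7]{SV}, and the easy implication (i)$\Rightarrow$(ii) is proved in the same way as there.

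\begin{theorem}\label{Th:Main}
For a loop $Q$, each of the following statements implies the others:
\begin{enumerate}
\item[(i)] $Q$ is $3$-supernilpotent,
\item[(ii)] $\mathcal I_{c,a}$ holds in $Q$ for every commutator term $c$ and every associator term $a$,
\item[(iii)] $\mathcal I_{c,a}$ holds in $Q$ for the standard terms $c$ and $a$,
\item[(iv)] $\mathcal J_{c,a}$ holds in $Q$ for some commutator term $c$ and some associator term $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $r=s$ be an identity from $\mathcal I_{c,a}$. It has at least four variables, and it becomes true in every loop when any one of them is replaced by $1$. So $r/s$ is absorbing and vanishes on $Q$, which gives (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial.

Assume (iv), and let $\V$ be the variety of loops defined by $\mathcal J_{c,a}$. The ternary term $a$ is central and multilinear on every loop in $\V$. A loop in $\V$ on which $a$ vanishes is a group. This group is $3$-nilpotent by \eqref{Eq:Nilpotent}, hence $3$-supernilpotent by Theorem \ref{Th:Groups}. Now Proposition \ref{Pr:Reduction} with $k=3$ and $T=\{a\}$ gives (i).
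\end{proof}

\section{A consequence for supernilpotent loops of arbitrary class}\label{Sc:Higher}

The failure of a term to be central or multilinear is measured by finitely many further terms, so Proposition \ref{Pr:Reduction} can be iterated. For a term $t(x_1,\dots,x_m)$ and $1\le i\le m$, let
\[
    \partial_i t=t(\dots,x_ix_{m+1},\dots)\,/\,\bigl(t(\dots,x_i,\dots)\,t(\dots,x_{m+1},\dots)\bigr),
\]
where the $i$th argument is displayed and the other arguments are unchanged. Up to the side of the division, this is the construction of Mostovoy's associator deviations \cite{Mo}. Using the standard commutator and associator, define finite sets $T_m$ of $m$-ary terms by $T_0=\emptyset$, $T_1=\{x_1\}$ and, for $m\ge 2$,
\begin{align*}
    T_m={}&\{[x_m,t],\ \partial_1t,\ \dots,\ \partial_{m-1}t: t\in T_{m-1}\}\\
    &\cup\{[t,x_{m-1},x_m],\ [x_{m-1},t,x_m],\ [x_{m-1},x_m,t]: t\in T_{m-2}\}.
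\end{align*}

\begin{theorem}\label{Th:Higher}
Let $k\ge 1$. A loop is $k$-supernilpotent if and only if it satisfies the finitely many identities $t=1$ with $t\in T_{k+1}\cup T_{k+2}$.
\end{theorem}

\begin{proof}
By induction on $m$, every term in $T_m$ is absorbing on every loop. The identities are therefore necessary.

For the converse, let $\V_j$ be the variety of loops on which all terms of $T_{j+1}\cup T_{j+2}$ vanish. We show for $j=0,\dots,k$ that the loops in $\V_j$ are $k$-supernilpotent. The variety $\V_0$ is trivial. Let $1\le j\le k$. By the definition of $T_{j+1}$ and $T_{j+2}$, the terms of $T_j$ are central and multilinear on every loop in $\V_j$. A loop in $\V_j$ on which they all vanish belongs to $\V_{j-1}$. Proposition \ref{Pr:Reduction} with $T=T_j$ completes the induction.
\end{proof}

\end{document}
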